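\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\la{\lambda}
\def\om{\omega}
\def\Re{\operatorname{Re}}

\begin{document}
\title[Unramified Salem numbers]{Unramified Salem numbers of every trace,
and with any leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for large $T$, Salem numbers of trace $-T$ exist in every even
degree $d\geq 8T^2$. The values of the minimal polynomial at $\pm1$ can be
specified too. In particular the Salem number can be taken to be unramified
when $d\equiv2\pmod 4$, which answers a question of McKee and Smyth.

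We then pass from the trace to any number of coefficients: every finite list
of integers occurs as the list of coefficients following the leading one in
the minimal polynomial of an unramified Salem number. In degree $d$ the list
can have length about $\log d/(\log\log d)^2$, which is best possible apart
from the factor $(\log\log d)^2$.
\end{abstract}

\maketitle

\section{\bf Introduction}

An algebraic integer $\tau>1$ is a {\it Salem number} if its remaining
conjugates have modulus at most $1$, and some conjugate has modulus exactly
$1$. We call its minimal polynomial $S$ a {\it Salem polynomial}, and say that
$\tau$ is {\it unramified} if $|S(1)S(-1)|=1$. We prove the following.

\begin{theorem}\label{ThS}
Fix positive integers $A$ and $B$, and let $d$ be a sufficiently large even
integer with
\begin{equation}\label{Econg}
A+(-1)^{d/2}B\equiv0\pmod 4 .
\end{equation}
Then for every integer $t\geq-\sqrt{d/8}$ there is a Salem polynomial $S$ of
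degree $d$ and trace $t$, with $S(1)=-A$ and $S(-1)=B$.

In particular, for large $T$ there are Salem numbers of trace $-T$ in every
even degree $d\geq8T^2$, and unramified ones in every such degree with
$d\equiv2\pmod4$.
\end{theorem}

For the last sentence, take $(A,B)=(1,1)$ or $(3,1)$. The conditions on $A$
and $B$ are necessary. Indeed, a Salem polynomial has $S(1)<0<S(-1)$. Also, any
reciprocal $S\in\Z[z]$ of even degree $d$ equals $z^{d/2}f(z+1/z)$ for some
$f\in\Z[x]$, so that
\begin{equation}\label{Emod4}
S(1)\equiv(-1)^{d/2}S(-1)\pmod4 .
\end{equation}

We recall what was known; for Salem numbers in general, see \cite{Sm2}.
McKee and Smyth \cite{MS} proved that every negative integer $-T$ is the trace
of a Salem number of degree at most $\exp\exp(22+4T\log T)$. Recently Roy and
Yatsyna \cite{RY} showed that the least degree $D(T)$ of a Salem number of
trace {\it at most} $-T$ satisfies
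\begin{equation}\label{ERY}
\frac{2T^2}{16\log(2T)+11}\leq D(T)\leq(2+o(1))T^2\log T
\end{equation}
for large $T$. They also obtained trace exactly $-T$ in all even degrees beyond
a doubly exponential threshold. For the degrees that occur with traces $-1$,
$-2$ and $-3$, see \cite{Sm1}, \cite{MY} and \cite{CY}.

Unramified Salem numbers were studied by Gross and McMullen \cite{GM}, who
showed that they are eigenvalues of automorphisms of even unimodular lattices.
McKee and Smyth \cite[Section 8]{MS} observed that their own polynomials have
$|S(1)S(-1)|$ large, and asked whether unramified Salem numbers can have
arbitrary trace. By Theorem \ref{ThS} they can.

The trace is only the first coefficient of $S$, up to sign. Our second result
says that any number of coefficients can be chosen freely.

\begin{theorem}\label{ThC}
Fix positive integers $A$ and $B$, and let $d$ be a sufficiently large even
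integer satisfying \eqref{Econg}. Let $r$ and $H$ be positive integers with
\begin{equation}\label{Erange}
(H+\log d)^r\leq d^{1/(200\log\log d)},
\end{equation}
and let $a_1,\dots,a_r$ be any integers with $|a_i|\leq H^i$. Then there is a
Salem number $\tau<(\log d)^5$ whose minimal polynomial has the form
$$
S(z)=z^d+a_1z^{d-1}+\dots+a_rz^{d-r}+\cdots,
$$
with $S(1)=-A$ and $S(-1)=B$.
\end{theorem}

Any given list $a_1,\dots,a_r$ is covered once $d$ is large. Condition
\eqref{Erange} cannot be relaxed beyond $H^r<d$. For if $a_i=H^i$, then
Newton's identities give $\tau^r$ the trace $-H^r$, while this trace must
exceed $-d$.

The construction also yields {\it Pisot numbers}, that is, algebraic integers
$\theta>1$ whose remaining conjugates have modulus less than $1$. For these the
degree bound in \cite{MS} is $(2+o(1))T^2\log T$.

\begin{theorem}\label{ThP}
For every sufficiently large $d$, odd or even, and every integer
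$t\geq-\sqrt{d/8}$, there is a Pisot number of degree $d$ and trace $t$.
\end{theorem}

We expect $T^2$ to be the true order of $D(T)$, but we have not proved this.
In Section \ref{Slower} we show that it is the right order for the interlacing
construction, and we double the lower bound in \eqref{ERY}. A gap of order
$\log T$ remains.

Here are two consequences of Theorem \ref{ThC}.

\begin{corollary}
{\rm(a)} For all positive integers $r$ and $T$ there is an unramified Salem
number $\tau$ such that $\tau^j$ has trace $-T^j$ for $j=1,\dots,r$.

{\rm(b)} For large $T$ there is an unramified Salem number of trace $-T$ that
is smaller than $(\log T)^6$.
\end{corollary}

For (a), take $a_i=T^i$. For (b), take $r=1$, $a_1=H=T$ and
$d\equiv2\pmod 4$ with $\log d\sim300\log T\log\log T$.

\section{\bf Outline of the proofs}

We start from the interlacing construction of \cite{MS}, which we describe by
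means of a positive measure on the roots of unity. The degree of the resulting
polynomial depends only on the support of the measure. Its trace is the sum of
the points of the support, plus half the total mass. We choose the support
first. After that we change only the weights, so the degree stays fixed and the
only cost of a change is the mass that it adds.

Two such changes are made. The first sets the weights at $\pm1$, and hence the
values $S(\pm1)$. The second removes all cyclotomic factors, at a cost of
$O(\log d)$. It is a short counting argument, and takes the place of the
torsion coset bounds of \cite{MS}.

The two main theorems need different supports. For Theorem \ref{ThS} we use
roots of unity of squarefree order, where \cite{MS} and \cite{RY} rely on prime
orders. This saves the factor $\log T$. For Theorem \ref{ThC} we need supports
whose power sums are far larger than the mass. They come from sets of divisors
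with few maximal elements but a large M\"obius sum.

Throughout, $\mu$ and $\ph$ are the functions of M\"obius and Euler, $\Phi_k$
is the $k$-th cyclotomic polynomial, and $p$ denotes a prime.

\section{\bf Construction of Salem numbers from measures}

By a {\it measure} we mean a finitely supported real function $\nu$ on the
roots of unity, with $\nu(\bar\zeta)=\nu(\zeta)$, whose moments
$$
c_j(\nu)=\sum_\zeta\nu(\zeta)\zeta^j\qquad(j\in\Z)
$$
are all {\it integers}. Its {\it mass} is $c_0(\nu)$. It is {\it positive} if
$\nu\geq0$, and {\it admissible} if it is positive, has even mass, and has
$\nu(1)>0$ and $\nu(-1)>0$. (For other uses of integer moments in connection
with interlacing, see \cite{Ru} and the references there.)

The moments form a periodic sequence of integers, so by Fourier inversion the
support of $\nu$ is stable under Galois conjugation. Hence
$$
C_\nu(z)=\prod_{\nu(\zeta)\neq0}(z-\zeta)
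$$
is a product of distinct $\Phi_k$. We call these $k$ the {\it orders} of $\nu$.
Put
$$
n(\nu)=\deg C_\nu,\qquad t(\nu)=\tfrac12c_0(\nu)+\sum_{\nu(\zeta)\neq0}\zeta,
$$
and define
\begin{gather*}
h_\nu(z)=\frac12\sum_\zeta\nu(\zeta)\frac{z+\zeta}{z-\zeta},\qquad
S_\nu(z)=C_\nu(z)\bigl(z^2-1-zh_\nu(z)\bigr).
\end{gather*}
We have $h_\nu(1/z)=-h_\nu(z)$, and
$h_\nu(z)=\frac12c_0(\nu)+\sum_{j\geq1}c_j(\nu)z^{-j}$ for $|z|>1$. So $S_\nu$
is a monic polynomial of degree $n(\nu)+2$ and trace $t(\nu)$, and
\begin{equation}\label{Eint}
S_\nu(z)+\tfrac12c_0(\nu)\,zC_\nu(z)\in\Z[z].
\end{equation}
The residue of $h_\nu$ at $\zeta$ is $\zeta\nu(\zeta)$. Thus for $\zeta$ in the
support,
\begin{equation}\label{Evalue}
S_\nu(\zeta)=-\zeta^2\nu(\zeta)C_\nu'(\zeta)\neq0 .
\end{equation}

The next lemma is in substance \cite[Proposition 3.2(a)]{MS}, with $h_\nu$ as
the interlacing quotient.

\begin{lemma}\label{Linter}
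Let $\nu$ be admissible, of mass $2g$. Then $S_\nu\in\Z[z]$ is reciprocal, and
near $z=0$
\begin{equation}\label{Eseries}
S_\nu(z)=\Bigl(1-gz-z^2-\sum_{j\geq1}c_j(\nu)z^{j+1}\Bigr)
\prod_{\nu(\zeta)\neq0}(1-\zeta z).
\end{equation}
If no zero of $S_\nu$ is a root of unity, then $S_\nu$ is the minimal
polynomial of a Salem number $\tau<g+2$.
\end{lemma}

\begin{proof}
Integrality follows from \eqref{Eint}. Since $1$ is in the support,
$\prod(1-\zeta z)=-C_\nu(z)$. Together with $h_\nu(1/z)=-h_\nu(z)$, this shows
that $S_\nu$ is reciprocal and gives \eqref{Eseries}.

For $z=e^{i\theta}$ we have
$$
z-\frac1z-h_\nu(z)=i\Bigl(2\sin\theta+
\frac12\sum_\zeta\nu(\zeta)\cot\frac{\theta-\arg\zeta}2\Bigr).
$$
The bracket passes from $+\infty$ to $-\infty$ on each of the $n(\nu)$ arcs
into which the support cuts the circle. So each arc contains a zero of $S_\nu$.
On $(1,\infty)$ the left side passes from $-\infty$ to $+\infty$. This gives a
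zero $\tau>1$, and $1/\tau$ is the one remaining zero. From
$\tau-1/\tau=h_\nu(\tau)\leq g(\tau+1)/(\tau-1)$ we get
$\tau-2+1/\tau\leq g$. Finally, by Kronecker's theorem, an irreducible factor
of $S_\nu$ that does not vanish at $\tau$ is cyclotomic.
\end{proof}

We use two families of positive measures. For $\eps=\pm1$, let $U_k^\eps$ give
weight $1/k$ to each root of $z^k=\eps$, and write $U_k=U_k^+$. Its $j$-th
moment is $\eps^{j/k}$ if $k\mid j$, and $0$ otherwise. Its mass is $1$.

For even $K\geq2$, let $W_K$ give weight $1/K$ to each of the $2K$ zeros of
$z^{2K}-z^K+1$. Its $j$-th moment is $2\cos(\pi j/(3K))$ if $K\mid j$, and $0$
otherwise. So its mass is $2$ and $t(W_K)=1$. Each of its orders divides $6K$,
is a multiple of $12$, and contains the same power of $2$ as $2K$ does. These
measures let us reach an exact degree.

\begin{lemma}\label{Lpad}
Let $R\geq2$ be a power of $2$, and let $n\geq4R$ be a multiple of $4$. There
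is a sum $W$ of at most $\log_2n$ measures $W_K$ with disjoint supports, such
that $n(W)=n$, every $K$ is at least $R$, some $K$ exceeds $n/12$, and no order
of $W$ has a prime factor greater than $2R$.
\end{lemma}

\begin{proof}
Write $n/2=qR+\rho$ with $0\leq\rho<R$. Then $q\geq2$ and $\rho$ is even. If
$\rho=0$, let $K$ run over the terms of the binary expansion of $qR$. Otherwise
take $K=R+\rho$, together with the terms of the binary expansion of $(q-1)R$;
note that $(q-1)R>n/6$. In both cases the $K$ contain different powers of $2$,
so the supports are disjoint. The other assertions are clear.
\end{proof}

\section{\bf The values at $1$ and $-1$}

Call a positive measure $\nu$ {\it plain} if $\nu(\pm1)>0$ and none of its
orders has the form $p^a$ or $2p^a$ with $a\geq2$. For such a $\nu$, let $P_+$
be the product of the odd primes $p$ that are orders, and $P_-$ the product of
the odd primes $p$ for which $2p$ is an order. Recall that for $k\geq3$ we have
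$\Phi_k(1)=p$ if $k$ is a power of $p$, and $\Phi_k(-1)=p$ if $k$ is twice a
power of $p$, these values being $1$ in all other cases. So
$C_\nu'(\pm1)=\pm2P_\pm$, and \eqref{Evalue} gives
\begin{equation}\label{Eends}
A_\nu:=-S_\nu(1)=2P_+\nu(1),\qquad B_\nu:=S_\nu(-1)=2P_-\nu(-1).
\end{equation}
By \eqref{Eint}, $A_\nu$ and $B_\nu$ are integers of the same parity.

\begin{proposition}\label{Pends}
Let $\nu$ be plain, and let $A$, $B$ be positive integers satisfying
\eqref{Econg} with $d=n(\nu)+2$. Put
$$
\Sigma=\sum_{p\mid P_+,\ p\nmid A-A_\nu}p\;+\sum_{p\mid P_-,\ p\nmid B-B_\nu}p .
$$
Then there is an admissible $\nu'$, with the same support as $\nu$ and mass at
most $c_0(\nu)+\Sigma+A+B$, such that $S_{\nu'}(1)=-A$ and $S_{\nu'}(-1)=B$.
\end{proposition}

\begin{proof}
The integers $A-A_\nu$ and $B-B_\nu$ have the same residue $\eta\in\{0,1\}$
modulo $2$. Take partial fractions:
$$
\frac{A-A_\nu}{2P_+}=m_++\frac\eta2+\sum_{p\mid P_+}\frac{u_p}p,\qquad
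\frac{B-B_\nu}{2P_-}=m_-+\frac\eta2+\sum_{p\mid P_-}\frac{v_p}p,
$$
with integers $m_\pm$ and $0\leq u_p,v_p<p$. Here $u_p=0$ if $p\mid A-A_\nu$,
and $v_p=0$ if $p\mid B-B_\nu$. Let
$$
\nu'=\nu+\eta U_2+m_+U_1^++m_-U_1^-+\sum_{p\mid P_+}u_pU_p^+
+\sum_{p\mid P_-}v_pU_p^- .
$$
Then $\nu'(1)=A/(2P_+)$ and $\nu'(-1)=B/(2P_-)$. At other points we have only
added weight, at most $\Sigma$ in all, and only within the support of $\nu$. So
$\nu'$ is positive, with the stated support and bound on its mass, and
\eqref{Eends} gives the values at $\pm1$.

If the mass of $\nu'$ were odd, then $\nu'+U_1^+$ would be admissible. Its
polynomial would take the values $-A-2P_+$ at $1$ and $B$ at $-1$. As $P_+$ is
odd, \eqref{Emod4} would then contradict \eqref{Econg}. So $\nu'$ is
admissible.
\end{proof}

\section{\bf Removing cyclotomic factors}

Roy and Yatsyna \cite{RY} limit the number of cyclotomic factors by averaging
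over a family of exponents. We also average over a family, but vary the weights
on a fixed support. This removes the factors altogether, and lets us set the
first few moments at the same time.

\begin{proposition}\label{Pirred}
Let $\nu$ be admissible, and put $d=n(\nu)+2$ and $I=\lceil\log d\rceil$. Let
$r\geq1$, and suppose that the support of $\nu$ contains that of some $W_K$
with $K\geq r+I$. Let $\gamma_1,\dots,\gamma_{r-1}$ and $g$ be integers with
\begin{equation}\label{Eg}
g\geq\tfrac12c_0(\nu)+2\sum_{j=1}^{r-1}|\gamma_j-c_j(\nu)|+64I .
\end{equation}
Then there is an admissible $\nu'$ of mass $2g$, with the same support as $\nu$
and with $c_j(\nu')=\gamma_j$ for $1\leq j<r$, such that $S_{\nu'}$ is a Salem
polynomial and $S_{\nu'}(\pm1)=S_\nu(\pm1)$.
\end{proposition}

\begin{proof}
For $1\leq k<K$ put
$$
\sigma_k(\zeta)=\frac{\zeta^k-\zeta^{-k}}{K(\zeta^K-\zeta^{-K})}
$$
on the support of $W_K$, and $\sigma_k=0$ elsewhere. This function is real and
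invariant under complex conjugation. Since $|\zeta^K-\zeta^{-K}|=\sqrt3$, we
have $|\sigma_k|\leq2W_K$. Moreover
\begin{equation}\label{Esigma}
h_{\sigma_k}(z)=\frac{z^k-z^{-k}}{z^K-1+z^{-K}} .
\end{equation}
Indeed, the two sides have the same simple poles and residues, and are finite
at $\infty$. Their difference is therefore a constant, and it changes sign
under $z\mapsto1/z$, so it is $0$. The expansion of \eqref{Esigma} at $\infty$
has integer coefficients, and is $z^{k-K}+O(z^{-K-1})$. So $\sigma_k$ is a
measure, and among its moments $c_0,\dots,c_K$ only $c_{K-k}=1$ is nonzero.

For $\mathbf u\in\{0,1,\dots,31\}^I$ let
$$
\nu'=\nu+\bigl(g-\tfrac12c_0(\nu)\bigr)W_K
+\sum_{j=1}^{r-1}\bigl(\gamma_j-c_j(\nu)\bigr)\sigma_{K-j}
+\sum_{k=1}^Iu_k\sigma_k .
$$
By \eqref{Eg} we have $\nu'\geq\nu$, and the supports are equal. The mass is
$2g$, and $c_j(\nu')=\gamma_j$ for $1\leq j<r$ because $K-I\geq r$. The weights
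at $\pm1$ are unchanged, so $S_{\nu'}(\pm1)=S_\nu(\pm1)$ by \eqref{Evalue}. By
Lemma \ref{Linter}, it remains to choose $\mathbf u$ so that no $\Phi_L$
divides $S_{\nu'}$.

Suppose that $\Phi_L\mid S_{\nu'}$, and put $\om=e^{2\pi i/L}$. By
\eqref{Evalue}, $\om$ is outside the support. So $L\geq3$, and
$\ph(L)=2s\leq d$ for some integer $s$. By \eqref{Esigma}, the equation
$S_{\nu'}(\om)=0$ has the form
\begin{equation}\label{Elin}
\sum_{k=1}^Iu_k(\om^k-\om^{-k})=\beta_L,
\end{equation}
where $\beta_L$ does not depend on $\mathbf u$. Now
$(\om^k-\om^{-k})/(\om-\om^{-1})$ is an integer polynomial of degree $k-1$ in
$\om+\om^{-1}$, and $\om+\om^{-1}$ has degree $s$. Hence the numbers
$\om^k-\om^{-k}$ with $1\leq k\leq s$ are linearly independent over $\Q$, and
\eqref{Elin} holds for a proportion at most $32^{-\min(s,I)}$ of the vectors
$\mathbf u$.

Since $L\leq2\ph(L)^2$, there are at most $8s^2$ values of $L$ for each $s$,
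and at most $2d^2$ in all. As $d\geq4$, the proportion of $\mathbf u$ giving a
cyclotomic factor is at most
$$
\sum_{s\geq1}8s^2\,32^{-s}+2d^2\,32^{-I}<0.3+2d^{-1.4}<1 .
$$
So a suitable $\mathbf u$ exists.
\end{proof}

\section{\bf A measure of large negative trace}

We need to count squarefree integers according to the size of $\ph$. The
argument is one used by Bateman \cite{Ba} for all integers.

\begin{lemma}\label{Lcount}
Fix an even integer $Q$. As $x\to\infty$, the number of squarefree $m$ prime to
$Q$ with $\ph(m)\leq x$ is asymptotic to $(\ph(Q)/Q)x$. The sum of $\ph(m)$
over these $m$ is asymptotic to $(\ph(Q)/Q)x^2/2$.
\end{lemma}

\begin{proof}
Summing over squarefree $m$ prime to $Q$, we have
$\sum\ph(m)^{-s}=\prod_{p\nmid Q}(1+(p-1)^{-s})$ for $\Re s>1$. This is the
Riemann zeta function multiplied by
$$
\prod_{p\mid Q}(1-p^{-s})\prod_{p\nmid Q}\bigl(1+(p-1)^{-s}\bigr)(1-p^{-s}).
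$$
The last product converges locally uniformly for $\Re s>\frac12$, and each of
its factors equals $1$ at $s=1$. So our Dirichlet series, whose coefficients
are nonnegative, continues to $\Re s>\frac12$ with just a simple pole at $1$,
of residue $\ph(Q)/Q$. The Wiener--Ikehara theorem gives the first claim, and
partial summation gives the second.
\end{proof}

\begin{proposition}\label{Pseed}
For large $Y$ there is a plain measure $\nu$ whose orders are squarefree and
have no prime factor greater than $y=Y/(\log Y)^3$, with
$$
t(\nu)\leq-\Bigl(\frac{302}{315}+o(1)\Bigr)Y,\qquad
n(\nu)\leq\Bigl(\frac{2281}{315}+o(1)\Bigr)Y^2 .
$$
\end{proposition}

\begin{proof}
For odd squarefree $k$, let $X_k^\pm$ be the set of primitive $k$-th roots of
unity, each multiplied by $\pm\mu(k)$. These sets are pairwise disjoint. The
set $X_k^\pm$ has $\ph(k)$ elements, of order $k$ or $2k$, and their sum is
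$\pm1$. The measure $V_k=U_k^{-\mu(k)}$ has mass $1$ and support
$\bigcup_{j\mid k}X_j^{-\mu(k/j)}$.

For squarefree $m$ prime to $30$, put $\eps=\mu(m)$ and
$$
E_m=U_{2m}+U_{3m}^\eps+U_{5m}^\eps-U_m^\eps
=U_{2m}+V_{3m}+V_{5m}-U_m^\eps .
$$
(The case $m=1$ is the quotient that gives Lehmer's polynomial in
\cite[Section 3.1]{MS2}.) This measure has mass $2$. At a root of $z^m=\eps$
its weight is $(\frac12+\frac13+\frac15-1)/m>0$. So it is positive, and has the
same support as $U_{2m}+V_{3m}+V_{5m}$.

Among the squarefree $m$ that are prime to $30$ and have no prime factor
greater than $y$, let
\begin{align*}
\M_1&=\{m:\ph(m)\leq Y\},\\
\M_2&=\{m:Y<\ph(m)\leq6Y\}\cup\{m:6Y<\ph(m)\leq7Y,\ 7\nmid m\},
\end{align*}
and take
$$
\nu=\sum_{m\in\M_1}E_m+\sum_{m\in\M_2}V_m .
$$
A proper divisor $j$ of such an $m$ has $\ph(j)\leq\ph(m)/6$, and
$\ph(j)\leq\ph(m)/10$ if $7\nmid m$. So $j\in\M_1$. The support of $\nu$ is
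therefore the disjoint union of the sets
$$
X_m^+,\ X_m^-,\ X_{3m}^-,\ X_{5m}^-\ \ (m\in\M_1),\qquad
X_m^-\ \ (m\in\M_2),\qquad X_{3m}^+,\ X_{5m}^+\ \ (m\in\M_0),
$$
where $\M_0$ is a set of proper divisors of elements of $\M_1$. In particular
$\ph(m)\leq Y/6$ for $m\in\M_0$. As $X_1^\pm=\{\pm1\}$, the measure is plain,
and its orders are as stated. Also
\begin{align*}
t(\nu)&=-\#\M_1-\tfrac12\#\M_2+2\#\M_0,\\
n(\nu)&=8\sum_{m\in\M_1}\ph(m)+\sum_{m\in\M_2}\ph(m)+6\sum_{m\in\M_0}\ph(m).
\end{align*}
By Lemma \ref{Lcount} and Mertens' theorem, the ban on prime factors greater
than $y$ excludes only $O\bigl(\sum_{y<p\leq7Y+1}Y/p\bigr)=o(Y)$ values of $m$.
Now apply Lemma \ref{Lcount} with $Q=30$ and $Q=210$, for which $\ph(Q)/Q$ is
$\frac4{15}$ and $\frac67\cdot\frac4{15}$. We obtain
\begin{align*}
\frac{t(\nu)}Y&\leq\frac4{15}\Bigl(-1-\frac12\Bigl(5+\frac67\Bigr)
+\frac13\Bigr)+o(1)=-\frac{302}{315}+o(1),\\
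\frac{n(\nu)}{Y^2}&\leq\frac4{15}\Bigl(4+\frac{35}2+\frac67\cdot\frac{13}2
+\frac1{12}\Bigr)+o(1)=\frac{2281}{315}+o(1).\qedhere
\end{align*}
\end{proof}

\section{\bf Proof of Theorem \ref{ThS}}\label{SproofS}

Put $Y=\sqrt{d/7.3}$, $y=Y/(\log Y)^3$ and $w=2\log Y$. Let $\mathcal Q$ be the
set of odd primes up to $w$, and $M$ their product. By the prime number
theorem, $M>y$ for large $d$. Choose a prime $\ell\equiv3\pmod4$ in $(y,2y]$.
We start with the measure $\nu$ of Proposition \ref{Pseed}, and keep the name
$\nu$ as we modify it.

First we settle the support. Add $U_{2pq}$ for every prime $p\in(w,y]$ and
every $q\in\mathcal Q$. There are at most $yw$ of these terms. Each has mass
$1$, and brings at most $8$ new orders and $2yw$ new points. So $t(\nu)$
changes by $o(Y)$, and $n(\nu)$ by $o(Y^2)$. The number $n=d-2-n(\nu)$ is even.
If it is not a multiple of $4$, add $U_\ell$, which reduces it by $\ell-1$.
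Now $4\mid n$, and $n>d/200$ because $2281/315<7.25$.

Add the measure $W$ of Lemma \ref{Lpad}, for this $n$ and $R=2$. Its orders are
multiples of $12$, while all the earlier orders are squarefree. So $\nu$ is
still plain, and
\begin{equation}\label{Estage}
n(\nu)=d-2,\qquad t(\nu)\leq-\Bigl(\frac{302}{315}+o(1)\Bigr)Y .
\end{equation}
The support contains that of some $W_K$ with $K>d/2400$. It will not change
again.

Next we settle the values at $\pm1$. Applying Proposition \ref{Pends} at once
would add too much mass, so we first deal with the primes $p\in(w,y]$ more
cheaply. We treat them one at a time, as is usual in work on Egyptian fractions
(see \cite{Ma}). Note that $pM$ divides both $P_+$ and $P_-$.

Let $0\leq j<p$. By partial fractions,
$j/M=\sum_{q\in\mathcal Q}n_q/q-n_0$ with integers $n_0$ and $0\leq n_q<q$.
Since $0\leq j/M<1$, we have $0\leq n_0\leq\#\mathcal Q$. So
$$
(\#\mathcal Q-n_0)U_p^++\sum_{q\in\mathcal Q}n_qU_{pq}^+
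$$
is a positive measure of mass at most $w^2$, supported within the support of
$\nu$. By \eqref{Eends}, adding it to $\nu$ leaves $B_\nu$ unchanged and
increases $A_\nu$ by
$$
\frac{2P_+}{pM}\,(M\cdot\#\mathcal Q+j).
$$
The integer $2P_+/(pM)$ is prime to $p$, and is divisible by every other prime
in $(w,y]$. We can therefore choose $j$ to make $A_\nu\equiv A\pmod p$, without
changing $A_\nu$ modulo those other primes. Do this for each $p\in(w,y]$. Then
arrange $B_\nu\equiv B\pmod p$ for each such $p$ in the same way, using $U_p^-$
and $U_{pq}^-$. The total mass added is at most $2yw^2=o(Y)$.

Now Proposition \ref{Pends} applies with $\Sigma\leq2w^2+\ell=o(Y)$. It gives
an admissible measure $\nu$ that still satisfies \eqref{Estage}, and has
$S_\nu(1)=-A$ and $S_\nu(-1)=B$.

Finally, apply Proposition \ref{Pirred} with $r=1$. As $g$ varies, we get a
Salem polynomial of degree $d$, with these values at $\pm1$, for every integer
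trace $t\geq t(\nu)+64\lceil\log d\rceil$. Since
$$
\frac{302}{315\sqrt{7.3}}=0.3548\ldots,
$$
this includes every integer $t\geq-0.354\sqrt d$ when $d$ is large. As
$1/\sqrt8=0.3535\ldots$, the theorem follows.\qed

\section{\bf Proof of Theorem \ref{ThC}}

The sum in the following lemma is, up to sign, the reduced Euler characteristic
of a simplicial complex with few vertices and few maximal faces. The proof uses
variants of the familiar operations of disjoint union, suspension and join.

\begin{lemma}\label{Leuler}
Let $\mathcal P$ be a set of $4b$ primes, where $b\geq1$, and let $e$ be an
integer with $|e|<2^b$. Then there are squarefree integers $k_1,\dots,k_v>1$,
with $1\leq v\leq4b$ and all prime factors in $\mathcal P$, such that the set
$\Delta$ of positive integers dividing at least one $k_i$ has
$\sum_{j\in\Delta}\mu(j)=e$.
\end{lemma}

\begin{proof}
Write $\chi$ for the sum. At each stage we have a list $k_1,\dots,k_v$ of
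divisors of $N$, the product of the $v$ primes used so far. Begin with the list
consisting of one prime, for which $v=1$ and $\chi=0$. Let $p,p_1,p_2,p_3$
denote unused primes of $\mathcal P$. There are three operations.

(i) Append $p$ to the list. Then $v$ grows by $1$, and $\chi$ becomes $\chi-1$.

(ii) Replace the list by $N,pk_1,\dots,pk_v$. The new $\Delta$ consists of the
divisors of $N$, which contribute $0$, and the numbers $pj$ with $j$ in the old
$\Delta$. So $v$ grows by $1$, and $\chi$ becomes $-\chi$.

(iii) Replace the list by $p_1N$, $p_2N$, $p_3N$ and the numbers
$p_1p_2p_3k_i$. The new $\Delta$ consists of products $lj$ with
$l\mid p_1p_2p_3$. Here $j$ runs over all divisors of $N$ if $l$ is $1$ or
prime, and over the old $\Delta$ otherwise. So $v$ grows by $3$, and $\chi$
becomes $3\chi-\chi=2\chi$.

Following the binary digits of $|e|$, we reach $\chi=-|e|$ with at most $b$
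uses of (i) and $b-1$ uses of (iii). If $e>0$ we finish with (ii). Then
$v\leq4b-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
Put
$$
\la=\log d,\qquad g=\lfloor\la^5\rfloor-2,\qquad
b=\Bigl\lfloor\frac{\la}{20\log\la}\Bigr\rfloor .
$$
By \eqref{Erange} we have $r\leq\la/(200\log^2\la)$. All the estimates below
are uniform in $r$, $H$ and the $a_i$.

Let $\nu_0=U_2$ if $4\mid d$, and $\nu_0=U_2+U_3$ otherwise. Then $4$ divides
$d-2-n(\nu_0)$. Put $F_0(z)=\prod_{\nu_0(\zeta)\neq0}(1-\zeta z)$. There are
unique integers $e_m$ with
\begin{equation}\label{Eprod}
\frac{1+a_1z+\dots+a_rz^r}{(1-gz)F_0(z)}=\prod_{m\geq1}(1-z^m)^{e_m}
\end{equation}
in $\Z[[z]]$. To bound them, put $s_j=\sum_{m\mid j}me_m$. The zeros of
$z^r+a_1z^{r-1}+\dots+a_r$ have modulus less than $2H$, so the logarithmic
derivative of \eqref{Eprod} gives $|s_j|\leq r(2H)^j+g^j+4$. By M\"obius
inversion and \eqref{Erange}, for $m\leq r$ and large $d$,
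$$
|e_m+1|\leq r(2H)^r+g^r+5\leq(H+\la)^{6r}
\leq\exp\Bigl(\frac{0.03\,\la}{\log\la}\Bigr)<2^b .
$$

The number of primes congruent to $1$ modulo $4$ in $(\la,\la^2]$ is asymptotic
to $\la^2/(4\log\la)$, and so exceeds $4rb$. Choose disjoint sets
$\mathcal P_1,\dots,\mathcal P_r$ of $4b$ such primes. For each $m\leq r$,
apply Lemma \ref{Leuler} to $\mathcal P_m$ and $e_m+1$, obtaining integers
$k_i$ and a set $\Delta_m$. Define
$$
\nu_m(\zeta)=(2-\zeta^m-\zeta^{-m})\sum_iU_{mk_i}(\zeta).
$$
This is a positive measure of mass at most $8b$. Its support consists of those
$\zeta$ for which the order of $\zeta^m$ lies in $\Delta_m\setminus\{1\}$. For
$j>1$ we have $\Phi_j(z)=\prod_{l\mid j}(1-z^l)^{\mu(j/l)}$, and every prime of
$\mathcal P_m$ exceeds $r$. Hence
\begin{equation}\label{Eblock}
\prod_{\nu_m(\zeta)\neq0}(1-\zeta z)=\prod_{j\in\Delta_m,\ j>1}\Phi_j(z^m)
\equiv(1-z^m)^{e_m}\pmod{z^{r+1}} .
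\end{equation}
The degree $n(\nu_m)$ is a multiple of $4$, since each $\ph(j)$ is. It is at
most $m\prod_{p\in\mathcal P_m}p\leq r\la^{8b}\leq rd^{2/5}$.

Thus $n=d-2-\sum_{m=0}^rn(\nu_m)$ is a multiple of $4$, and $n>d/2$. Let $W$ be
given by Lemma \ref{Lpad} for this $n$, with $r<R\leq2r$, and put
$$
\nu=\nu_0+\nu_1+\dots+\nu_r+W .
$$
For $m\geq1$, each order of $\nu_m$ is a divisor of $m$ times an element $j>1$
of $\Delta_m$. So it contains some prime of $\mathcal P_m$ to exactly the first
power, and no prime of any other $\mathcal P_{m'}$. The orders of $\nu_0$ are
at most $3$. Those of $W$ are multiples of $12$ with no prime factor greater
than $4r$, and $4r<\la$. It follows that the summands have disjoint supports,
that $n(\nu)=d-2$, and that $\nu$ is plain. Each $W_K$ in $W$ has $K>r$, so by
\eqref{Eblock}
\begin{equation}\label{Esupport}
\prod_{\nu(\zeta)\neq0}(1-\zeta z)\equiv
F_0(z)\prod_{m=1}^r(1-z^m)^{e_m}\pmod{z^{r+1}} .
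\end{equation}

The mass of $\nu$ is $O(\la^2)$, and all primes dividing $P_+P_-$ are at most
$\la^2$. So Proposition \ref{Pends} gives an admissible $\nu'$ of mass
$O(\la^4)$, with the same support and with the required values at $\pm1$. Its
moments are bounded by its mass.

Apply Proposition \ref{Pirred} to $\nu'$, with $\gamma_1=-1$ and
$\gamma_2=\dots=\gamma_{r-1}=0$; when $r=1$ there are no $\gamma_j$. This is
allowed, because some $K$ exceeds $d/24$ and the right side of \eqref{Eg} is
$O(r\la^4)=o(g)$. We obtain a Salem polynomial $S$ of degree $d$ with
$S(1)=-A$ and $S(-1)=B$, whose Salem number is less than $g+2\leq\la^5$. By
\eqref{Eseries}, \eqref{Esupport} and \eqref{Eprod},
$$
S(z)\equiv(1-gz)F_0(z)\prod_{m=1}^r(1-z^m)^{e_m}
\equiv1+a_1z+\dots+a_rz^r\pmod{z^{r+1}} .
$$
As $S$ is reciprocal, its leading coefficients are as required.
\end{proof}

\section{\bf Proof of Theorem \ref{ThP}}

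As in \cite{MS}, we alter the polynomial part of the construction. Let $d'$ be
whichever of $d$ and $d+1$ is even, and put $\eta=d+1-d'\in\{0,1\}$. For large
$d$ we have $t-3\geq-0.354\sqrt{d'}$. So Section \ref{SproofS} supplies an
admissible $\nu$ with $n(\nu)=d'-2$ and $t(\nu)=t-3$. Its mass $2g$ has $g>3$,
by \eqref{Eg}. Then
$$
P(z)=z^\eta C_\nu(z)\Bigl(z-3-\frac\eta z-h_\nu(z)\Bigr)
$$
is a monic integer polynomial of degree $d$ and trace $t$. Since $h_\nu(0)=-g$,
we have $P(0)\neq0$.

There are no zeros of $P$ on the unit circle. For off the support the bracket
has negative real part, and on the support its pole cancels the simple zero of
$C_\nu$. Next, $G(u)=3+\eta u+h_\nu(1/u)$ is holomorphic in $|u|<1$, with real
part greater than $2$. By Rouch\'e's theorem on the circles $|u|=\rho$ with
$\frac12<\rho<1$, the function $1-uG(u)$ has exactly one zero in $|u|<1$. It
lies in $(0,\frac12)$, where the function changes sign.

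So $P$ has one zero $\theta>1$, and its other zeros lie in $0<|z|<1$. A
nonconstant monic integer factor not vanishing at $\theta$ would have a nonzero
constant term of modulus less than $1$. Hence $P$ is irreducible, and $\theta$
is the required Pisot number.\qed

\section{\bf Lower bounds for the degree}\label{Slower}

It remains to prove the two lower bounds mentioned in the Introduction.

First, the interlacing construction cannot improve on the order $T^2$. If $\nu$
is positive and $t(\nu)\leq-T$, then $\nu$ has at least $T$ orders $k$ with
$\mu(k)=-1$. For odd squarefree $m$, exactly one of $\mu(m)$ and $\mu(2m)$ is
$-1$, and $\ph(m)=\ph(2m)$. So by Lemma \ref{Lcount} the number of $k$ with
$\mu(k)=-1$ and $\ph(k)\leq x$ is asymptotic to $x/2$. Adding up the $T$
smallest of these values $\ph(k)$ gives $\deg S_\nu\geq(1+o(1))T^2$.

For arbitrary Salem numbers we use the standard discriminant argument, which
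goes back to Schur; compare \cite{Pr} and \cite{RY}.

\begin{proposition}
As $T\to\infty$ we have $D(T)\geq(\frac14+o(1))T^2/\log T$.
\end{proposition}

\begin{proof}
Let $\tau$ be a Salem number of degree $n+2$ and trace at most $-T$. We may
assume that $n\leq T^2$. Let $z_1,\dots,z_n$ be its conjugates on the unit
circle, and put $u=-\sum z_j$. Then $T+\tau<u\leq n$. The discriminant is a
nonzero integer, so
$$
0\leq(2n+2)\log u+2n\log2+\sum_{j\neq k}\log|z_j-z_k| .
$$
Put $\rho=1-1/n$. For $|z|=1$ we have $\rho|1-z|^2\leq|1-\rho z|^2$. Therefore
\begin{align*}
\sum_{j\neq k}\log|z_j-z_k|
&\leq\frac n2+n\log n+\sum_{j,k}\log|1-\rho z_j\bar z_k|\\
&=\frac n2+n\log n-\sum_{m\geq1}\frac{\rho^m}m\Bigl|\sum_jz_j^m\Bigr|^2
\leq\frac n2+n\log n-\rho u^2 .
\end{align*}
As $\log n\leq2\log u$, we get $u^2\leq(4+o(1))\,n\log u$. The result follows,
since $u>T$ and $u^2/\log u$ is increasing for $u\geq2$.
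\end{proof}

Thus $(\frac14+o(1))T^2/\log T\leq D(T)\leq8T^2$ for large $T$. We do not know
whether $D(T)/T^2$ is bounded away from $0$.

\begin{thebibliography}{99}

\bibitem{Ba} P. T. Bateman, The distribution of values of the Euler function,
{\it Acta Arith.} {\bf 21} (1972), 329--345.

\bibitem{CY} G. Cherubini and P. Yatsyna, There are Salem numbers with trace
$-3$ and every degree at least $34$, arXiv:2301.06536.

\bibitem{GM} B. H. Gross and C. T. McMullen, Automorphisms of even unimodular
lattices and unramified Salem numbers, {\it J. Algebra} {\bf 257} (2002),
265--290.

\bibitem{Ma} G. Martin, Dense Egyptian fractions, {\it Trans. Amer. Math. Soc.}
{\bf 351} (1999), 3641--3657.

\bibitem{MS} J. McKee and C. Smyth, There are Salem numbers of every trace,
{\it Bull. London Math. Soc.} {\bf 37} (2005), 25--36.

\bibitem{MS2} J. McKee and C. Smyth, Salem numbers and Pisot numbers via
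interlacing, {\it Canad. J. Math.} {\bf 64} (2012), 345--367.

\bibitem{MY} J. McKee and P. Yatsyna, Salem numbers of trace $-2$, and a
conjecture of Estes and Guralnick, {\it J. Number Theory} {\bf 160} (2016),
409--417.

\bibitem{Pr} I. E. Pritsker, Distribution of algebraic numbers,
{\it J. Reine Angew. Math.} {\bf 657} (2011), 57--80.

\bibitem{RY} S. Roy and P. Yatsyna, The minimal degree of Salem numbers with
negative trace, arXiv:2608.00778.

\bibitem{Ru} D. Rubin, Signed trace residues and cyclotomic sparsity below the
smallest Pisot number, arXiv:2612.41610.

\bibitem{Sm1} C. J. Smyth, Salem numbers of negative trace, {\it Math. Comp.}
{\bf 69} (2000), 827--838.

\bibitem{Sm2} C. Smyth, Seventy years of Salem numbers, {\it Bull. London Math.
Soc.} {\bf 47} (2015), 379--395.

\end{thebibliography}

\end{document}
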